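# Non-linear Static Love Numbers of Extremal and Supergravity Black Holes: Exact Vanishing and the Need for a Hidden Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rotating black holes in stationary, axisymmetric tidal fields of arbitrary shape and finite strength. The fields on the symmetry axis factorize exactly into a growing and a decaying part, and we compute the latter in closed form for every regular horizon. It depends only on the angular momentum, the charges, and the product of surface gravity and area, so all static Love numbers vanish. This holds for extremal and non-extremal horizons, and for independent gravitoelectric, gravitomagnetic, vector and scalar tides. It holds in every four-dimensional theory whose stationary sector is a symmetric-space σ-model, from vacuum gravity to $\mathcal N=8$ supergravity. In Einstein–Maxwell–scalar theory we also prove a converse: logarithms spoil the factorization unless the coupling is constant or of Kaluza–Klein type.

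## 1 Introduction

The gravitational waves emitted by a compact binary record how each body is deformed by its companion. For slowly varying tides the deformation is measured by the static Tidal Love Numbers (TLNs), which relate the induced multipoles to the applied field. Neutron stars have non-zero TLNs. The linear TLNs of Schwarzschild, Kerr and Kerr–Newman Black Holes (BHs) vanish [1–3].

Beyond linear order the answer depends on the symmetry of the tide. A Schwarzschild BH acquires no multipoles in any static, axisymmetric field [4–6], whereas non-axisymmetric tides produce a cubic response [7, 8].

For rotating BHs, Gounis, Kehagias and Riotto [9] studied the exact solutions of Refs. [10, 11], in which Kerr is distorted by one harmonic function. They found that a decaying quadrupole makes the horizon singular, and concluded that the non-linear TLNs vanish. Ben Achour and Lupsasca [12] derived this from a symmetry of the same family, and noted that the family does not contain all tides. The strongest result so far is due to Kehagias and Riotto [13]. It covers Kerr–Newman BHs in independent gravitational and electromagnetic tides, order by order in perturbation theory, for finitely many applied multipoles and a non-degenerate horizon.

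Three questions remain. Does the vanishing survive for a general tide of finite strength, and at extremality? Which theories share it? Is the hidden symmetry needed, or is a regular horizon enough?

In this paper we answer these questions. Our main result, Eq. (4.8), gives the complete multipolar field of any regular axisymmetric horizon, extremal or not, without expanding in the tide. It applies to all the theories of Breitenlohner, Maison and Gibbons [14], and thus to Kerr, Kerr–Newman, Kerr–Sen, Kaluza–Klein and $\mathcal N=8$ BHs. We then give a family of theories in which the result holds if and only if the hidden symmetry is present.

Our main tool is the linear system of the reduced field equations and its monodromy matrix [15–17]. Its integration along the axis and the horizon goes back to Varzugin and to Neugebauer and Meinel [18, 19], and it is also used in Ref. [13]. Complex continuations near rotating horizons are considered in Ref. [20]. What we add is an exact splitting into tide and response, together with a reduction along a complex Killing vector that removes all ergosurfaces and treats both types of horizon at once.

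Section 2 describes the theories and the horizons. Section 3 separates the growing from the decaying modes. Section 4 proves that the TLNs vanish, Section 5 contains the converse, and Section 6 our conclusions. Appendix A provides extremal Kerr BHs in tides of any multipole order.

## 2 The class of stationary, axisymmetric solutions

### 2.1 The reduced σ-model

We consider gravity coupled to abelian vectors and to neutral scalars $\phi$ without a potential. The field strengths and their duals form a closed two-form $\mathcal F$, valued in a vector space with symplectic product $\langle\,,\rangle$. The fields are invariant under $K=\partial_t$ and $\eta=\partial_\varphi$, with $i_Ki_\eta\mathcal F=0$, and the metric is

$$
ds^2=-f(dt-\omega\,d\varphi)^2+f^{-1}\left[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\varphi^2\right]. \tag{2.1}
$$

With $*dz=d\rho$ and $*d\rho=-dz$, we define the twist $\varpi$ and the potentials by

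$$
\rho*\varpi=f^2d\omega,\qquad d\zeta=i_K\mathcal F,\qquad d\zeta_\eta=i_\eta\mathcal F,\qquad d\chi=\varpi-\tfrac12\langle\zeta,d\zeta\rangle . \tag{2.2}
$$

The fields $(f,\chi,\zeta,\phi)$ obey the equations of a σ-model. We call the theory *symmetric* if the target is a symmetric space $G/H$. Examples are:

- vacuum gravity, with $G=SL(2,\mathbb R)$;
- Einstein–Maxwell theory, with $SU(2,1)$;
- Kaluza–Klein theory, with $SL(3,\mathbb R)$;
- dilaton–axion gravity, with $Sp(4,\mathbb R)$;
- the STU model, with $SO(4,4)$;
- $\mathcal N=8$ supergravity, with $E_{8(8)}$.

We use the following standard description of these theories [14, 21]. The Lie algebra is graded by the eigenvalues of $\mathrm{ad}\,h$,

$$
\mathfrak g=\mathfrak g_{-2}\oplus\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1\oplus\mathfrak g_2,\qquad \mathfrak g_{\pm2}=\mathbb RE_\pm,\qquad [E_+,E_-]=h .
$$

The potentials $\zeta$ and $\zeta_\eta$ lie in $\mathfrak g_1$, where $[\zeta,\zeta']=\langle\zeta,\zeta'\rangle E_+$. There is a generalized transposition $\#$ with $h^\#=h$, $E_+^\#=E_-$ and $\mathfrak g_j^\#=\mathfrak g_{-j}$. The scalars enter through a group element $\mu(\phi)=\mu^\#$ which commutes with $h$ and $E_\pm$. The coset matrix is

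$$
M=n^\#f^{-h}\mu\,n=M^\#,\qquad n=\exp(\zeta+\chi E_+), \tag{2.3}
$$

and the field equations are

$$
d(\rho*\mathcal J)=0,\qquad \mathcal J=M^{-1}dM . \tag{2.4}
$$

We work in a real matrix representation and extend $\#$ complex-linearly. The eigenvalues of $h$ are integers, so $f^{-h}$ is rational in $f$. In vacuum $h=\mathrm{diag}(1,-1)$, and Eq. (2.4) is the Ernst equation for $f+i\chi$.

Differentiating Eq. (2.3) gives

$$
n\mathcal Jn^{-1}=\varpi E_++d\zeta+\Big(\mu^{-1}d\mu-h\frac{df}{f}\Big)+\frac{\mu^{-1}d\zeta^\#\mu}{f}+\frac{\varpi}{f^2}E_- . \tag{2.5}
$$

The duality between electric and magnetic fields reads

$$
\rho*\frac{\mu^{-1}d\zeta^\#\mu}{f}=[E_-,\,d\zeta_\eta+\omega\,d\zeta]. \tag{2.6}
$$

The normalization of Eq. (2.6) is fixed by Eq. (2.4): it makes the $\mathfrak g_{-1}$ part of $\rho*\mathcal J$ equal to the exact form $d[E_-,\zeta_\eta+\omega\zeta]$.

### 2.2 Regular horizons in Weyl coordinates

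For $\sigma\ge0$ we introduce spheroidal coordinates by

$$
\rho^2=\Delta(1-y^2),\qquad z=xy,\qquad \Delta=x^2-\sigma^2 .
$$

For any one-form $\theta$ one then has

$$
\rho*\theta=(1-y^2)\theta_y\,dx-\Delta\,\theta_x\,dy. \tag{2.7}
$$

Let $\xi=\partial_t$ be the generator of the horizon $x=\sigma$, let $\zeta_\xi$ be its potential, and write the metric as

$$
ds^2=-\frac{\Delta}{X}dt^2+X(1-y^2)(d\varphi-W dt)^2+\Sigma\left(\frac{dx^2}{\Delta}+\frac{dy^2}{1-y^2}\right). \tag{2.8}
$$

We call the horizon *regular* if

- $X>0$, $\Sigma>0$, $W$, $\phi$, $\zeta_\xi$ and $\zeta_\eta$ are smooth on the strip $\sigma\le x<x_0$, $|y|\le1$;
- $W=0$ and $\zeta_\xi=0$ at $x=\sigma$.

For $\sigma>0$ these are Carter's boundary conditions [22], with $4\pi\sigma=\kappa A_H$ the product of surface gravity and area. For $\sigma=0$ they describe a smooth extremal horizon, on which $x$ plays the role of $r-m$.

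The sources of the tide lie at $x\ge x_0$ and are arbitrary. We do not assume that the forces on the BH balance, so the axis may carry a strut.

Since $\eta$ vanishes on the axis, $\zeta_\eta$ is constant on each half of it. We set $\zeta_\eta=0$ at $y=1$. Then $\zeta_\eta=-2Q$ at $y=-1$, where $Q\in\mathfrak g_1$ collects the electric and magnetic charges.

### 2.3 A complex Killing vector

We may reduce along any $K=\xi+\lambda\eta$. In that case $\zeta=\zeta_\xi+\lambda\zeta_\eta$ and

$$
k\equiv f\omega=X(1-y^2)(\lambda-W),\qquad f=\frac{\Delta}{X}-X(1-y^2)(\lambda-W)^2 . \tag{2.9}
$$

Equation (2.2) becomes $\rho*\varpi=f\,dk-k\,df$, that is

$$
\varpi_x=\frac{k^2W_y}{\Delta}-\frac{k_y}{X}+k\Big(\frac1X\Big)_y,\qquad
\varpi_y=\frac{1}{1-y^2}\left[\frac{\Delta}{X}k_x-k\Big(\frac{\Delta}{X}\Big)_x-k^2W_x\right]. \tag{2.10}
$$

The component $\varpi_y$ is smooth on the whole strip, and $\varpi_x=2(\lambda-W)$ at $y=1$. The condition $d(d\chi)=0$ expresses $\partial_y\varpi_x$ through smooth functions, so $\varpi_x$ is smooth as well. Its $\lambda^2$ term shows that $W_y$ vanishes at the horizon at least to the same order as $\Delta$. Hence $W_y/\Delta$ is smooth.

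We normalize $\chi$ by $\chi(\sigma,1)=0$. It is a polynomial in $\lambda$ with smooth coefficients, and for $\lambda=0$ it vanishes on the whole horizon. Its $\lambda^2$ coefficient is the twist potential of $\eta$, which is constant on each half of the axis. The difference of the two constants is $8J$, where

$$
J=-\frac18\int_{-1}^1\left[X^2(1-y^2)W_x+\tfrac12\langle\zeta_\eta,\partial_y\zeta_\eta\rangle\right]dy \tag{2.11}
$$

is the angular momentum of the BH. This is the Komar integral plus the usual field contribution, and it does not depend on $x$.

For real $\lambda$, the matrix $M_\lambda$ is singular on the ergosurfaces $f=0$. We therefore take $\lambda$ to be non-real. By Eq. (2.9), a zero of $f$ with $x>\sigma$ and $|y|<1$ would require $(\lambda-W)^2>0$, which is impossible. On the axis $f=\Delta/X>0$. Thus $M_\lambda$ is smooth everywhere outside the horizon.

The matrix $M_\lambda$ still solves Eqs. (2.4) and (2.6). Indeed, these equations are rational in $\lambda$, and at each point they hold on the real interval of $\lambda$ for which $K$ is timelike.

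Finally, let $\mathcal M(z)$ be the value of $M_{\lambda=0}$ on the upper axis $y=1$. There $f$ and $\zeta$ do not depend on $\lambda$, while $\chi$ shifts by $2\lambda(z-\sigma)$. Hence

$$
M_\lambda\big|_{y=1}=g_\lambda^\#\,\mathcal M\,g_\lambda,\qquad g_\lambda(z)=e^{2\lambda(z-\sigma)E_+}. \tag{2.12}
$$

## 3 The growing and the decaying modes

In this section $M$ is any solution of Eq. (2.4), real or complex, which is smooth on a shell $r\le x\le r_1$ with $r>\sigma$. The body inside the shell need not be a BH.

### 3.1 The linear system

For $w\in\mathbb C$, consider [15–17]

$$
d\Psi=\Psi\mathcal A,\qquad \mathcal A=\frac12\left[\mathcal J+\frac{\rho*\mathcal J-(w-z)\mathcal J}{s}\right],\qquad s^2=(w-z)^2+\rho^2 . \tag{3.1}
$$

Using $d\mathcal J=-\mathcal J\wedge\mathcal J$ and $d[(z-w)/s]=\rho*d(1/s)$, one finds

$$
d\mathcal A+\mathcal A\wedge\mathcal A=\frac{d(\rho*\mathcal J)}{2s}=0 .
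$$

We call *transport* along a path the final value of the solution that starts from $\Psi=1$. It is unchanged by deformations of the path which avoid $s=0$.

We need two more properties. First, along the axis $\mathcal A=0$ if $s=w-z$, and $\mathcal A=\mathcal J$ if $s=z-w$. Second, the connections for the two signs of $s$ satisfy $\mathcal A_++\mathcal A_-=\mathcal J$ and $\mathcal A_\pm^\#=M\mathcal A_\pm M^{-1}$. The corresponding solutions therefore obey

$$
d\left(\Psi_-M^{-1}\Psi_+^\#\right)=0 . \tag{3.2}
$$

### 3.2 The factorization on the axis

Let $C$ be the curve $x=r$, running from the point $S$ on the lower axis to the point $N$ on the upper axis. Let $D_r$ be the interior of the ellipse traced by $w=z\pm i\rho$ along $C$. We define $C'$, $S'$, $N'$ and $D_{r_1}$ in the same way for $x=r_1$.

For $w$ outside $\overline{D_r}$, let $\mathcal R(w)$ be the transport along $C$ with

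$$
s=(w-z)\sqrt{1+\rho^2/(w-z)^2}.
$$

It is holomorphic and invertible. Since $\mathcal A=O(1/w)$, we have $\mathcal R(\infty)=1$.

For $w\in D_{r_1}$, $s^2$ has no zeros on $C'$. Let $\Gamma(w)$ be the transport along $C'$ for the branch with $s=w-z$ at $N'$. It is holomorphic and invertible in $D_{r_1}$.

Now take $w$ real, with $r<w<r_1$. Then $\mathcal R$ is computed with $s>0$ and $\Gamma$ with $s<0$. We deform $C'$ so that it follows the axis from $S'$ to $S$, then $C$, and then the axis from $N$ to $N'$, avoiding the point $z=w$ by a small half-circle. For real $w$ the connection is bounded, so the half-circle does not contribute as its radius goes to zero.

Along the axis, $\mathcal A=\mathcal J$ below $z=w$ and $\mathcal A=0$ above it. Denoting by $U$ the transport along $C$ with $s<0$, we get

$$
\Gamma=M(S')^{-1}M(S)\;U\;M(N)^{-1}M(0,w),
$$

where $M(0,w)$ is the value of $M$ at $\rho=0$, $z=w$. Equation (3.2) along $C$ gives $U M(N)^{-1}\mathcal R^\#=M(S)^{-1}$. Therefore $M(0,w)=\mathcal R^\#M(S')\Gamma$. Applying $\#$, we obtain

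$$
M(0,w)=\mathcal T(w)\,\mathcal R(w),\qquad \mathcal T=\Gamma^\#M(S'). \tag{3.3}
$$

The axis values thus extend holomorphically to the ring between the two ellipses. There they split into a factor $\mathcal T$, holomorphic inside, and a factor $\mathcal R=1+O(1/w)$, holomorphic outside.

This splitting is unique. Given two of them, $\mathcal T_2^{-1}\mathcal T_1=\mathcal R_2\mathcal R_1^{-1}$ is entire and tends to $1$ at infinity, so it equals $1$.

### 3.3 The definition of the response

Equation (3.3) is the non-linear version of the split into growing and decaying modes. Consider for instance a static vacuum solution, for which on the axis

$$
f=\frac{z-\sigma}{z+\sigma}\,e^{2\psi},\qquad \psi=\sum_\ell\left(c_\ell z^\ell+\frac{d_\ell}{z^{\ell+1}}\right).
$$

Its two factors are

$$
\mathcal T=e^{-2h\sum c_\ell z^\ell},\qquad \mathcal R=\Big(\frac{z+\sigma}{z-\sigma}\Big)^he^{-2h\sum d_\ell z^{-\ell-1}} . \tag{3.4}
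$$

So $\mathcal R$ contains exactly the coefficients $d_\ell$ which define the TLNs in Refs. [5, 9].

Consider next an isolated, asymptotically flat body, with $K$ the time translation at infinity and with potentials that vanish there. Then $\mathcal J=O(x^{-2})$, and sending $r_1\to\infty$ gives $\mathcal T=\mu_\infty$, a constant. Up to this constant, $\mathcal R$ is the axis matrix itself, from which the Geroch–Hansen moments are computed [23].

We therefore take $\mathcal T$ as the tidal field and $\mathcal R$ as the field of the body. The coefficients of $\mathcal R$ are conserved charges, since they do not depend on $C$. They generalize the source integrals of Ref. [4].

The factor $\mathcal R$ depends on finitely many conventions: the normalization of $t$, the origin of $z$, the angular velocity of the frame, and the constants in the potentials. The TLNs vanish if, once these are matched, $\mathcal R$ is the same as for the isolated body.

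## 4 Rotating BHs in external tidal fields

### 4.1 The decaying factor at the horizon

We now shrink $C$ onto a regular horizon. By Eqs. (2.7) and (3.1), the connection along $x=r$ is

$$
\mathcal A_y=-\frac{\Delta\,\mathcal J_x}{2s}+\frac{\Delta(1-y^2)\,\mathcal J_y}{2s(s+w-z)} . \tag{4.1}
$$

For each $r>\sigma$ we choose the Killing vector with

$$
\lambda=\lambda_r\equiv W(r,1)+i\Delta(r). \tag{4.2}
$$

This $\lambda$ is non-real, so Section 3 applies on the whole shell $r\le x\le r_1$. It also tends to zero as $r\to\sigma$.

On the curve $x=r$ we have

$$
\lambda-W=\Delta L,\qquad L=i+\int_y^1\frac{W_y}{\Delta}\,dy',
$$

and $L$ is smooth up to $r=\sigma$. Taking derivatives at fixed $\lambda$, Eq. (2.9) gives on this curve

$$
f=\frac\Delta X+O(\Delta^2),\qquad f_x=\frac{2r}{X}+O(\Delta),\qquad f_y=O(\Delta),
$$

$$
k_x=-X(1-y^2)W_x+O(\Delta),\qquad \omega=\frac{X^2(1-y^2)L}{1-\Delta X^2(1-y^2)L^2}. \tag{4.3}
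$$

In particular, $\omega$ has a smooth limit which vanishes at $y=\pm1$. Moreover $\zeta$, $\zeta_y$ and $\chi$ tend to zero, so that $n\to1$. All these limits are uniform in $y$, and none of them requires $\sigma>0$.

We insert these estimates in Eq. (2.5). The terms containing $\varpi E_+$, $d\zeta$ and $\mu^{-1}d\mu$ are bounded, and they drop out when multiplied by $\Delta$. In $\Delta\mathcal J_x$, the two negative grades are given by Eqs. (2.2) and (2.6). We find

$$
-\Delta\,\mathcal J_x\to2\sigma h+[E_-,\partial_y\zeta_\eta]+\omega_yE_- . \tag{4.4}
$$

In $\Delta\mathcal J_y$, the terms $\Delta f_y/f$ and $\Delta\zeta_y/f$ also tend to zero, so only the lowest grade survives. Since $(1-y^2)f^{-2}\varpi_y=\omega_x=(k_x-\omega f_x)/f$,

$$
\Delta(1-y^2)\mathcal J_y\to-\left[X^2(1-y^2)W_x+2\sigma\omega\right]E_- . \tag{4.5}
$$

For $w$ away from the segment $[-\sigma,\sigma]$ we have $s\to\tau\equiv w-\sigma y$. The connection (4.1) therefore converges uniformly to

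$$
\mathcal A_y=\frac{2\sigma h+[E_-,\partial_y\zeta_\eta]+\omega_yE_-}{2\tau}-\frac{X^2(1-y^2)W_x+2\sigma\omega}{4\tau^2}E_- .
$$

The limiting equation can be solved. We write $\Psi=(w+\sigma)^h\,\Phi\,\tau^{-h}$, with $\Phi(-1)=1$. Since $\tau^{-h}Y\tau^h=\tau^jY$ for $Y\in\mathfrak g_{-j}$, all the poles disappear:

$$
\Phi^{-1}\Phi_y=\tfrac12[E_-,\partial_y\zeta_\eta]+\left[\tfrac12\partial_y(\tau\omega)-\tfrac14X^2(1-y^2)W_x\right]E_- . \tag{4.6}
$$

The right-hand side lies in the Heisenberg algebra $\mathfrak g_{-1}\oplus\mathfrak g_{-2}$, so the Magnus series stops at its second term. The total derivative integrates to zero because $\omega(\pm1)=0$. Applying $(\mathrm{ad}\,E_-)^2$ to $[\zeta,\zeta']=\langle\zeta,\zeta'\rangle E_+$ gives

$$
\big[[E_-,\zeta],[E_-,\zeta']\big]=-\langle\zeta,\zeta'\rangle E_- .
$$

The second Magnus term is therefore $-\frac18\int\langle\zeta_\eta,\partial_y\zeta_\eta\rangle dy\,E_-$. It combines with the last term of Eq. (4.6) into the angular momentum (2.11), and

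$$
\ln\Phi(1)=[E_-,Q]+2JE_- . \tag{4.7}
$$

The tidal field has dropped out.

It remains to take the limit in the factorization. Equations (2.12) and (3.3), with $\lambda=i$, show that $\mathcal M$ extends holomorphically to $D_{r_1}\setminus[-\sigma,\sigma]$. For $\lambda=\lambda_r$ they give

$$
\mathcal T_r=g_{\lambda_r}^\#\,\mathcal M\,g_{\lambda_r}\,\mathcal R_r^{-1}.
$$

On any fixed ellipse inside $D_{r_1}$ which encloses the segment, the right-hand side and its inverse converge uniformly as $r\to\sigma$. By the maximum principle, $\mathcal T_r$ and $\mathcal T_r^{-1}$ then converge to holomorphic functions in its interior. Since $r_1<x_0$ was arbitrary, we have proved our main result.

> *In any symmetric theory, and for any regular horizon with $\sigma\ge0$, the axis matrix is*
> $$
> \mathcal M(w)=\mathcal T(w)\,\mathcal R(w),\qquad \mathcal R(w)=(w+\sigma)^h\,\exp\!\big([E_-,Q]+2JE_-\big)\,(w-\sigma)^{-h}, \tag{4.8}
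> $$
> *where $\mathcal T$ is holomorphic and invertible in all of $D_{x_0}$.*

For an extremal horizon the decaying factor reduces to

$$
\mathcal R=\exp\left(\frac{[E_-,Q]}{w}+\frac{2JE_-}{w^2}\right).
$$

### 4.2 The vanishing of the Love numbers

We compare the distorted BH with an isolated one having the same $\sigma$, $J$ and $Q$. If the two have the same area and are non-extremal, equality of $\sigma$ just fixes the normalization of $t$. In vacuum the isolated BH is the Kerr solution with $m^2-J^2/m^2=\sigma^2$.

By Eq. (4.8), the isolated BH has $\mathcal M_{\rm iso}=\mathcal T_{\rm iso}\mathcal R$, with the same $\mathcal R$. Its axis matrix in the asymptotic frame is $\mathcal M_\infty=g^\#\mathcal M_{\rm iso}\,g$. Here $g(w)$ is the polynomial $g_{-\Omega}$ of Eq. (2.12), with $\Omega$ the angular velocity of the horizon, times a constant element which shifts the potentials.

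We make the same change of frame and gauge for the distorted BH, and obtain

$$
g^\#\mathcal M\,g=\left[g^\#\,\mathcal T\,\mathcal T_{\rm iso}^{-1}\,(g^\#)^{-1}\right]\mathcal M_\infty . \tag{4.9}
$$

The bracket is holomorphic and invertible in $D_{x_0}$. By the uniqueness of the splitting, the decaying factor is $\mu_\infty^{-1}\mathcal M_\infty$, exactly as in the absence of the tide.

> *A regular BH has the same mass, current, electromagnetic and scalar multipoles as the isolated BH with the same $\sigma$, $J$ and $Q$. Its static TLNs vanish for every stationary, axisymmetric tide of finite strength, whether or not the horizon is extremal.*

The proof uses only algebraic operations, linear differential equations and elementary complex analysis. It therefore also applies to solutions given as truncated power series in the tidal amplitudes, with $t$ normalized so that $\sigma$ stays fixed.

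Moreover, Eq. (2.3) is a block Gauss decomposition, so $n$ and $f^{-h}\mu$ are rational functions of the entries of $\mathcal M$. The potentials on the axis are thus meromorphic in $D_{x_0}$, and they contain no logarithms at any order.

### 4.3 The isolated Kerr BH

As a check, consider Kerr with $J=ma_0$, $\sigma^2=m^2-a_0^2$, $r_+=m+\sigma$ and $\Omega=a_0/(2mr_+)$. In the frame of the horizon, its axis values are

$$
f=\frac{z^2-\sigma^2}{(z+m)^2+a_0^2},\qquad \chi=\frac{2\Omega(z-\sigma)^2(z+r_+)}{(z+m)^2+a_0^2}.
$$

Direct multiplication gives

$$
\frac1f\begin{pmatrix}1&\chi\\ \chi&\chi^2+f^2\end{pmatrix}
=e^{2\Omega(z-r_+)E_-}\,e^{2\Omega(z+r_+)E_+}
\begin{pmatrix}\frac{z+\sigma}{z-\sigma}&0\\[2pt] \frac{2J}{z^2-\sigma^2}&\frac{z-\sigma}{z+\sigma}\end{pmatrix}. \tag{4.10}
$$

This is Eq. (4.8), and it remains valid at $\sigma=0$.

## 5 The role of symmetries

The hidden symmetry entered our proof through the linear system (3.1). To see whether it is needed, we consider the theories

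$$
\mathcal L=R-2(\partial\phi)^2-e^{-2\alpha(\phi)}F_{\mu\nu}F^{\mu\nu}, \tag{5.1}
$$

with an arbitrary smooth function $\alpha$. They are symmetric for $\alpha'\equiv0$ and for the Kaluza–Klein coupling $\alpha'\equiv\pm\sqrt3$ [24]. We will show that in all other cases a regular horizon is compatible with logarithms.

Pick any ambient value of the scalar. After shifting $\phi$ and rescaling $F$, this value is $\phi=0$, with $\alpha(0)=0$. We write $a=\alpha'(0)$.

We now reduce along $\eta$. Let $Z=g_{\varphi\varphi}$, let $A$ and $\tilde A$ be the two components of $\zeta_\eta$, and let $Y$ be the twist potential. In the standard normalization the reduced Lagrangian is [25]

$$
\frac{(\nabla Z)^2}{4Z^2}+(\nabla\phi)^2+\frac{e^{-2\alpha}(\nabla A)^2+e^{2\alpha}(\nabla\tilde A)^2}{Z}+\frac{(\nabla Y+\tilde A\nabla A-A\nabla\tilde A)^2}{Z^2}, \tag{5.2}
$$

where $\nabla$ is the flat gradient in the coordinates $(\rho,z,\varphi)$. We change variables to

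$$
\tilde A=\frac{v+b}{\sqrt2},\qquad A=\frac{v-b}{\sqrt2},\qquad Y=u+vb .
$$

Set $\sigma=1$ and $P=(x+1)^2(1-y^2)$, and note that $\ln P$ is harmonic. For every $\alpha$, an exact solution is

$$
Z=\frac{P}{(1+\epsilon^2P)^2},\qquad v=\frac{\epsilon P}{1+\epsilon^2P},\qquad \phi=b=u=0 . \tag{5.3}
$$

This is Ernst's solution [26] for a Schwarzschild BH in parallel electric and magnetic fields of equal strength. It satisfies $Z^{-1}\nabla v=\epsilon\nabla\ln P$.

We add a weak scalar tide. At linear order, $(\phi,b,u)$ decouple from $(Z,v)$. With $\mathbf t=Z^{-2}(\nabla u+2b\nabla v)$, their equations are

$$
\nabla^2\phi=2aZ^{-1}\nabla v\cdot(\nabla b+a\phi\nabla v),\qquad \nabla\cdot\mathbf t=0,
$$

$$
\nabla\cdot\left[Z^{-1}(\nabla b+2a\phi\nabla v)\right]=2\,\mathbf t\cdot\nabla v . \tag{5.4}
$$

Define $D=\nabla\ln P\cdot\nabla z$ and $N=z(\nabla\ln P)^2$, so that $\nabla^2(Pz)=P(2D+N)$. Up to an overall small amplitude, Eqs. (5.4) are solved through order $\epsilon^2$ by

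$$
\phi=z-2a^2\epsilon^2Pz,\qquad b=-2a\epsilon Pz+\epsilon^3b_3,\qquad u=2a\epsilon^2P^2z, \tag{5.5}
$$

for which $\mathbf t=2a\epsilon^2\nabla z$. At order $\epsilon^3$ the only remaining equation is

$$
\nabla\cdot(P^{-1}\nabla b_3)=P\left[(12a+4a^3)D+(4a+4a^3)N\right].
$$

Since $\nabla\cdot[P^{-1}\nabla(P^2z)]=P(3D+2N)$, we write $b_3=2a(1+a^2)P^2z+\beta$ and find

$$
\nabla\cdot(P^{-1}\nabla\beta)=2a(3-a^2)PD . \tag{5.6}
$$

The source vanishes precisely for the symmetric values of $a$.

Let $r=x+1$ now denote the Schwarzschild radius. We have $(x^2-y^2)D=-2y$, and Eq. (5.6) separates:

$$
\beta=\tfrac47a(a^2-3)(1-y^2)\left[4y\,R_2(r)-(7y^3-3y)R_4(r)\right],
$$

$$
\left[\Big(1-\frac2r\Big)R_\ell'\right]'-\frac{\ell(\ell+1)}{r^2}R_\ell=r^2 . \tag{5.7}
$$

Substitution shows that solutions regular at the horizon $r=2$ are

$$
R_2=\frac{r^4}{6}+\frac8{15}\left[r^2\Big(r-\frac32\Big)\ln r-\frac{25}{8}r^2+r+\frac13\right],\qquad R_4=-\frac{r^4}{8}+\frac{r^3}{7}-\frac{r^2}{21}. \tag{5.8}
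$$

The regular homogeneous solutions of Eq. (5.7) are polynomials, and the others diverge at $r=2$. No choice of the tide at this order can therefore remove the logarithm.

The perturbation is smooth for $x\ge1$, with $b=O(1-y^2)$ and $u=O((1-y^2)^2)$. The duality relations then give smooth $W$ and $\zeta_\xi$, which are constant at $x=1$. The horizon is thus regular in the sense of Section 2.2.

On the axis, the electromagnetic field $\partial_z\zeta_\xi$ is proportional to $\partial_y\zeta_\eta/X$. It therefore contains a non-zero multiple of

$$
a(a^2-3)\,\epsilon^3\left(z-\tfrac12\right)\ln(1+z). \tag{5.9}
$$

This term is multivalued around the BH, and at large $z$ it generates an infinite tail of inverse powers. By Section 4.2, neither the logarithm nor the resulting branch point can occur in a symmetric theory.

If such terms are absent for every ambient value of the scalar, then $\alpha'(\alpha'^2-3)=0$ everywhere. By continuity, $\alpha'$ is constant. We conclude the following.

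> *In the theories (5.1), the axis fields of all regular BHs are free of branch points, at all orders in the tide and for all ambient values of the scalar, if and only if $\alpha'\equiv0$ or $\alpha'\equiv\pm\sqrt3$.*

## 6 Conclusions

We have computed the exact multipolar field of a rotating BH in an arbitrary stationary, axisymmetric environment. It is the rational function (4.8), fixed by $\kappa A_H$, the angular momentum and the charges. The vanishing of the non-linear TLNs found in Refs. [9, 12, 13] thus extends to general tides of finite strength, to extremal horizons, and to all symmetric theories. The example of Section 5 shows that regularity of the horizon alone does not produce this structure.

Our results have three limitations. Like Refs. [4, 9, 13], we define the response through the multipoles of the field, and we have not matched either Eq. (4.8) or Eq. (5.9) to a worldline action. Equation (4.8) constrains every regular solution, but we have not proved that such a solution exists for every prescribed tide; large families are given by Refs. [10, 11] and by Appendix A. Finally, axisymmetry cannot be dropped in general, in view of Refs. [7, 8].

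## A The extremal Kerr BH in external tidal fields

Here we show that extremal horizons can be regular in tides of any multipole order. Let $R^2=\rho^2+z^2$ and, with finitely many non-zero $c_j$, let

$$
\psi=\sum_{j\ge2}c_jR^jP_j(z/R),\qquad p(w)=\sum_{j\ge2}c_j\sum_{\ell<j}w^{j-1-\ell}R^\ell P_\ell(z/R).
$$

The distorted Kerr solution of Refs. [10, 11], in the form given in Section 4 of Ref. [9], is built from $\psi$ and from the two functions

$$
\mathsf a=-\alpha_0e^{2(x-\sigma y)p(\sigma)},\qquad \mathsf b=\alpha_0e^{-2(x+\sigma y)p(-\sigma)} .
$$

We set $\alpha_0=1-\sigma/m$ and let $\sigma\to0$ at fixed $x$, $y$ and $c_j$. Then $\mathsf a\to-e^{\nu}$, $\mathsf b\to e^{-\nu}$ and $(1+\mathsf{ab})/\sigma\to2q$, where

$$
\nu=2xp(0),\qquad q=\frac1m+2yp(0)-2xp'(0).
$$

With $H=\cosh\nu+y\sinh\nu$, the limiting vacuum solution is

$$
f=e^{2\psi}\frac{N_1}{N_2},\qquad \omega=2e^{-2\psi}\frac{N_3}{N_1}-2m,\qquad \Sigma=m^2N_2\,e^{2V-2\psi}.
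$$

Here $V$ is a polynomial in $x$ and $y$, and

$$
N_1=x^2q^2-(1-y^2)\cosh^2\nu,\qquad N_2=N_1+2(xq+H\cosh\nu),
$$

$$
N_3=x^2qH+x(1-y^2)\cosh\nu .
$$

At $y=\pm1$ we have $q=1/m$ and $\nu=\pm2\psi$, so $\omega=0$ on both halves of the axis. At $x=0$ we have $N_2=1+y^2$.

The identity

$$
\rho^2N_2^2-4N_3^2=x^2N_1\left[(1-y^2)(2N_2-N_1+4)-4H^2\right]
$$

shows that the factor $N_1$ cancels in $g_{\varphi\varphi}=\rho^2/f-f\omega^2$. Hence $g_{\varphi\varphi}$ and $g_{t\varphi}=f\omega$ are smooth near $x=0$, and both vanish at $y=\pm1$.

It follows that $X=g_{\varphi\varphi}/(1-y^2)$ and $W=-g_{t\varphi}/g_{\varphi\varphi}$ are smooth near $x=0$, where they take the values

$$
X=\frac{4m^2}{1+y^2},\qquad W=-\frac1{2m}.
$$

In the corotating frame the horizon is therefore regular, with $\sigma=0$, for arbitrary $c_j$. By Section 4.2, these BHs have exactly the multipoles of extremal Kerr.
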